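\documentclass[12pt]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks[4]

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\def\para{\refstepcounter{thm}\par\medskip\noindent\textbf{\thethm.} }
\numberwithin{equation}{thm}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\newcommand\CC{\mathbb C}
\newcommand\ZZ{\mathbb Z}
\newcommand\bQ{\mathbf Q}
\newcommand\bu{\mathbf u}
\newcommand\cP{\mathcal P}
\newcommand\fa{\mathfrak a}
\newcommand\Fsl{\mathfrak{sl}}
\newcommand\g{\gamma}
\newcommand\Bg{{\boldsymbol\gamma}}
\newcommand\ka{\kappa}
\newcommand\la{\lambda}
\newcommand\ve{\varepsilon}
\newcommand\vf{\varphi}
\newcommand\an[1]{\langle #1\rangle}
\newcommand\ket[1]{|#1\rangle}
\newcommand\CT{\operatorname{CT}}
\newcommand\Res{\operatorname*{Res}}

\begin{document}
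\setcounter{section}{-1}

\title[Simple modules of $(q,\bQ)$-current algebras]
{A short proof of the classification of finite dimensional simple modules
of $(q,\bQ)$-current algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kodera and Wada classified the finite dimensional simple modules of the
$(q,\mathbf Q)$-current algebra $U_q(\mathfrak{sl}_n^{\langle\mathbf Q\rangle}[x])$
for $q$ not a root of unity. We derive their theorem directly from the defining
relations, for all $n$ and all $\mathbf Q$ at once. The polynomials which index
the simple modules come from one quadratic identity between generating series
and from the Nullstellensatz. We need neither a PBW theorem nor any result on
quantum affine algebras.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

\para
The $(q,\bQ)$-current algebras originate in Wada's work \cite{W} on cyclotomic
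$q$-Schur algebras. The version $U_q(\Fsl_n^{\an{\bQ}}[x])$ for $\Fsl_n$ depends
on $q\in\CC^\times$ and $\bQ=(Q_i)_{i\in I}\in\CC^I$, where
$I=\{1,\dots,n-1\}$. Its finite dimensional simple modules were classified by
Kodera and Wada in \cite{KW20}. The purpose of this paper is to give a simpler
proof of that classification.

Throughout, $q$ is not a root of unity. We put $\ka=q-q^{-1}$ and
$[k]=\ka^{-1}(q^k-q^{-k})$.

\para\label{par u}
The statement requires some notation. Let $Q\in\CC$, and let
$\vf=\beta(x-\g_1)\cdots(x-\g_k)$ be a nonzero polynomial with leading
coefficient $\beta=\beta_\vf$. Put $\tilde\beta=\ka^{-1}(1-\beta^{-2})$ and
\[
p_t=\sum_{\mu\vdash t,\ \ell(\mu)\le k}
q^{-\ell(\mu)}\ka^{\ell(\mu)-1}m_\mu(\g_1,\dots,\g_k)\qquad(t>0).
\]
Here $\ell(\mu)$ is the length of the partition $\mu$ and $m_\mu$ is the
monomial symmetric polynomial; the sum is empty if $k=0$. Define
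$\bu^{\an Q}(\vf)=(\beta q^k,(u_t)_{t>0})$ by
\[
u_t=\begin{cases}
p_t&\text{if }Q=0,\\
p_t+\tilde\beta Q^{-t}+\ka\sum_{s=1}^{t-1}\tilde\beta Q^{s-t}p_s&\text{if }Q\ne0.
\end{cases}
\]
Let $\CC[x]^{\an Q}$ be the set of nonzero polynomials $\vf$ which satisfy
$\beta_\vf=\pm1$ if $Q=0$, and $\vf(\beta_\vf^{-2}Q^{-1})\ne0$ if $Q\ne0$.
We write $L(\bu)$ for the simple module of highest weight $\bu$
(see \S\ref{sec hw}).

\begin{thm}[{\cite[Theorem 10.5]{KW20}; Theorem \ref{thm main} below}]
\label{thm intro}
The map
\[
(\vf_i)_{i\in I}\mapsto L\big((\bu^{\an{Q_i}}(\vf_i))_{i\in I}\big)
\]
is a bijection from $\prod_{i\in I}\CC[x]^{\an{Q_i}}$ onto the set of isomorphism
classes of finite dimensional simple $U_q(\Fsl_n^{\an{\bQ}}[x])$-modules.
\end{thm}

\para
The proof in \cite{KW20} follows the method of Chari and Pressley \cite{CP}.
To restrict the highest weight in rank one, it expands
$(X_1^+)^k(X_0^-)^{k+1}$ if $Q=0$, and $(X_0^+)^k(X_0^-)^{k+1}$ if $Q\ne0$, in
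terms of two recursively defined families of Cartan elements
\cite[Appendices B and C]{KW20}. The results are then matched with
$q$-analogues of Newton's identities \cite[\S\S6, 8, 9]{KW20}. To construct the
modules, it uses a PBW theorem based on \cite{T}, an embedding into a quotient
of a shifted quantum affine algebra, the coproduct formulas of \cite{FT}, the
Drinfeld--Beck isomorphism \cite{B} and the evaluation homomorphisms of \cite{J}.

Hernandez \cite{H} later classified the finite dimensional simple modules of
shifted quantum affine algebras. Not all modules in Theorem \ref{thm intro}
extend to those algebras. For example, if $n=2$, $Q=0$ and $\vf=x$, then $X_1^-$
acts by zero while $X_0^-$ does not, which is impossible over the quantum loop
algebra. For the Yangian of $\Fsl_2$, the recent direct proof of Gradov and Ilin
\cite{GI} again rests on an expansion of Chari--Pressley type.

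\para
Our main simplification is that we apply one raising operator to the equation
$(X_0^-)^{k+1}v=0$, rather than $k$ of them. Let $F=X_0^-$, let $G$ be the
conjugate of $F$ by the Cartan series, and put $H=(F+G)/[2]$. The whole
computation in rank one reduces to the following statement, in which $Q$ plays
no role.

\begin{lem}[Lemma \ref{lem key}]
We have $GF=H^2$, and hence $\sum_{j=0}^kF^{k-j}G^j=[k+1]H^k$ for all $k\ge0$.
\end{lem}

If $F^kv\ne0=F^{k+1}v$, the lemma shows that certain explicit symmetric
polynomials in $k$ variables lie in a proper ideal. Any common zero
$(\g_1,\dots,\g_k)$ of them is the list of roots of the required polynomial $\vf$
(Proposition \ref{prop nec}).

For the converse we write down a module when the roots are generic
(\S\ref{sec generic}), and pass to arbitrary roots by the vanishing of a
determinant (\S\ref{sec main}). Apart from linear algebra, the paper relies only
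on partial fractions, the basic facts on symmetric polynomials and the
Nullstellensatz.

\para
To our knowledge, the argument of \S\ref{sec rank one} is new. The remaining
ingredients are adapted from earlier work, although we prove everything that we
use.

That the Cartan series acts through multiplication by symmetric polynomials is
familiar from shuffle algebras (see \cite{N}), and is related to the Baxter
polynomials of \cite{FH}. The two lemmas of \S\ref{sec rational} correspond to
\cite[Corollary 0.8 and Proposition 0.6]{KW20}; we start from the rational form
of the highest weight, which is deduced at the end there.

The formulas of \S\ref{sec generic} are modelled on the Fock modules of
\cite{FJMM} and on Drinfeld's formal coproduct, and $\bQ$ enters them as in the
shift homomorphisms of \cite{FT}. More general modules with generic parameters
are constructed in \cite{KW26}, also by checking the relations. The special case
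which we need is checked in full in Appendix \ref{app}. Finally,
\S\ref{sec main} uses the standard semicontinuity of the rank of a Shapovalov
form; continuation in the highest weight is applied to quantum loop algebras,
for instance, in \cite{MY}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The $(q,\bQ)$-current algebra and its generating series}

In this section, we recall the algebra and rewrite two of its relations by means
of generating series. Let $(a_{ij})_{i,j\in I}$ be the Cartan matrix of $\Fsl_n$.

\begin{definition}[{\cite[Definition 1.2]{KW20}}]
The $\CC$-algebra $U=U_q(\Fsl_n^{\an{\bQ}}[x])$ has generators $X_{i,t}^\pm$,
$J_{i,t}$, $K_i^{\pm1}$ $(i\in I,\ t\ge0)$ and the following relations.
\begin{align*}
\tag{R1}&\text{All $K_i^{\pm1}$, $J_{j,t}$ commute},\quad
 K_iK_i^{-1}=1,\quad K_i^{-2}=1-\ka J_{i,0},\\
\tag{R2}&X_{i,t+1}^\pm X_{j,s}^\pm-q^{\pm a_{ij}}X_{i,t}^\pm X_{j,s+1}^\pm
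 =q^{\pm a_{ij}}X_{j,s}^\pm X_{i,t+1}^\pm-X_{j,s+1}^\pm X_{i,t}^\pm,\\
\tag{R3}&K_iX_{j,t}^\pm K_i^{-1}=q^{\pm a_{ij}}X_{j,t}^\pm,\\
 &q^{\pm a_{ij}}J_{i,0}X_{j,t}^\pm-q^{\mp a_{ij}}X_{j,t}^\pm J_{i,0}
 =[\pm a_{ij}]X_{j,t}^\pm,\\
 &[J_{i,s+1},X_{j,t}^\pm]
 =q^{\pm a_{ij}}J_{i,s}X_{j,t+1}^\pm-q^{\mp a_{ij}}X_{j,t+1}^\pm J_{i,s},\\
\tag{R4}&[X_{i,t}^+,X_{j,s}^-]=\delta_{ij}K_i(J_{i,s+t}-Q_iJ_{i,s+t+1}),\\
\tag{R5}&[X_{i,t}^\pm,X_{j,s}^\pm]=0\ \text{ if }a_{ij}=0,\qquad
 S(X_{i,s}^\pm,X_{i,t}^\pm;X_{j,u}^\pm)=0\ \text{ if }a_{ij}=-1.
\end{align*}
Here $S(a,b;c)=(ab+ba)c-[2](acb+bca)+c(ab+ba)$.
\end{definition}

\para
Whenever a rational function of $x$ is regarded as a series, it is expanded at
$x=\infty$. We write $\CT$ for the constant term of a series. Put
\[
\Phi_i(x)=K_i\Big(1+\ka\sum_{t>0}J_{i,t}x^{-t}\Big),\qquad
g_{ij}(x,z)=\frac{q^{a_{ij}}x-z}{x-q^{a_{ij}}z}.
\]
The function $g_{ij}$ is inverted both by $q\mapsto q^{-1}$ and by
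$x\leftrightarrow z$. Let $f\mapsto X_i^\pm(f)$ be the linear map
$\CC[z]\to U$ with $z^t\mapsto X_{i,t}^\pm$. We apply it coefficientwise to
series in $x^{-1}$.

\begin{lem}\label{lem series}
In the presence of {\rm(R1)}, the relations {\rm(R3)} and {\rm(R4)} are
equivalent, respectively, to
\begin{align}
\label{conj}
\Phi_i(x)X_j^\pm(f)\Phi_i(x)^{-1}&=X_j^\pm\big(g_{ij}(x,z)^{\pm1}f\big)
 \qquad(f\in\CC[z]),\\
\label{comm}
\ka[X_{i,t}^+,X_{j,s}^-]
 &=\delta_{ij}\CT\,x^{s+t}(1-Q_ix)\big(\Phi_i(x)-K_i^{-1}\big).
\end{align}
\end{lem}

\begin{proof}
The constant term of \eqref{conj} is the first relation of (R3), and this
implies the second by (R1). Assume these two relations, and put
$c=q^{\pm a_{ij}}$ and $J(x)=K_i^{-1}\Phi_i(x)$. The third relation of (R3) is
then the coefficient of $x^{-s-1}$ in
\[
J(x)\,X_j^\pm\big((1-cz/x)z^t\big)=X_j^\pm\big((1-c^{-1}z/x)z^t\big)\,J(x).
\]
This identity for all $t$ is equivalent to \eqref{conj}, since
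$g_{ij}^{\pm1}=c(1-c^{-1}z/x)/(1-cz/x)$. The second equivalence follows from
$\Phi_i(x)-K_i^{-1}=\ka K_i\sum_{t\ge0}J_{i,t}x^{-t}$.
\end{proof}

\para
Let $U^\pm$ be the subalgebra generated by the $X_{i,t}^\pm$, and $U^0$ the one
generated by the $K_i^{\pm1}$ and $J_{i,t}$. Reordering monomials by
\eqref{conj} and \eqref{comm} gives
\begin{equation}\label{tri}
U=U^-U^0U^+.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Highest weight modules}\label{sec hw}

In this section, we collect the standard consequences of \eqref{tri}.

\para
Let $\bu=(\bu_i)_{i\in I}$, where
$\bu_i=(\la_i,(u_{i,t})_{t>0})\in\CC^\times\times\prod_{t>0}\CC$. A nonzero
vector $v$ of a $U$-module is a \emph{highest weight vector of weight $\bu$} if
\[
X_{i,t}^+v=0\ \ (t\ge0),\qquad K_iv=\la_iv,\qquad J_{i,t}v=u_{i,t}v\ \ (t>0)
\]
for all $i\in I$. Then $Uv=U^-v$. A nonempty monomial in the $X_{j,t}^-$ changes
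the joint eigenvalue of $(K_i)_{i\in I}$, because the Cartan matrix is
nonsingular and $q$ is not a root of unity. The same holds for the $X_{j,t}^+$.
Thus $\CC v$ is a joint eigenspace of $(K_i)_{i\in I}$ in $Uv$, and every proper
submodule lies in the sum of the other joint eigenspaces. Hence $Uv$ has a
unique simple quotient.

All the modules $Uv$ of weight $\bu$ are quotients of the Verma module, which is
the cyclic module presented by the equations above. So their simple quotient
depends only on $\bu$, and we denote it by $L(\bu)$. We do not assume that a
highest weight vector of weight $\bu$ always exists. For the weights in
Theorem \ref{thm intro}, this is part of Proposition \ref{prop suff}.

\begin{lem}\label{lem hw}
Every finite dimensional simple $U$-module is isomorphic to $L(\bu)$ for exactly
one $\bu$.
\end{lem}

\begin{proof}
Start from a joint eigenvector of the $K_i$, and apply generators $X_{j,t}^+$ as
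long as a nonzero result is possible. The joint eigenvalues never repeat, so the
process stops. Thus the common kernel of the $X_{j,t}^+$ is nonzero. By
\eqref{conj} it is stable under the commutative algebra $U^0$, so it contains a
highest weight vector $v$. If $v'$ is another one, then $v'\in U^-v$ and
$v\in U^-v'$. Comparing the eigenvalues of the $K_i$ gives $v'\in\CC v$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Some rational functions}\label{sec rational}

In this section, we fix $Q\in\CC$ and encode $\bu^{\an Q}(\vf)$ by a rational
function.

\para
Put $\cP^{\an0}=\CC[x]^{\an0}$, and $\cP^{\an Q}=\CC[x]\setminus\{0\}$ if
$Q\ne0$. For $\vf=\beta\prod_{l=1}^k(x-\g_l)\in\cP^{\an Q}$, set
\[
R_\vf(x)=(\beta^{-1}-Q\beta x)\prod_{l=1}^k\frac{qx-q^{-1}\g_l}{x-\g_l}
=(\beta^{-1}-Q\beta x)\,q^{-k}\frac{\vf(q^2x)}{\vf(x)}.
\]
For $\bu=(\la,(u_t)_{t>0})$ with $\la\ne0$, set
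$\phi_\bu(x)=\la(1+\ka\sum_{t>0}u_tx^{-t})$. This series determines $\bu$.

\begin{lem}\label{lem R}
For $\vf\in\cP^{\an Q}$, we have $\bu=\bu^{\an Q}(\vf)$ if and only if
$(1-Qx)\phi_\bu(x)=R_\vf(x)$.
\end{lem}

\begin{proof}
The $l$-th factor of the product in $R_\vf$ is
$q(1+q^{-1}\ka\sum_{s>0}\g_l^sx^{-s})$. So the product is
$q^k(1+\ka\sum_{t>0}p_tx^{-t})$, with $p_t$ as in \ref{par u}. The quotient
$(\beta^{-1}-Q\beta x)/(1-Qx)$ is $\beta^{-1}=\beta$ if $Q=0$, and is
$\beta(1+\ka\sum_{t>0}\tilde\beta Q^{-t}x^{-t})$ if $Q\ne0$. Multiplying the two
series gives $\phi_{\bu^{\an Q}(\vf)}(x)$.
\end{proof}

\begin{lem}\label{lem index}
The map $\bu^{\an Q}$ restricts to a bijection from $\CC[x]^{\an Q}$ onto
$\bu^{\an Q}(\cP^{\an Q})$.
\end{lem}

\begin{proof}
Suppose first that $Q\ne0$. For $\vf$ with leading coefficient $\beta$, put
$\g=q^2\beta^{-2}Q^{-1}$ and $\vf^+=q^{-1}(x-\g)\vf$. Since
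\[
(q\beta^{-1}-Qq^{-1}\beta x)\,\frac{qx-q^{-1}\g}{x-\g}=\beta^{-1}-Q\beta x,
\]
we have $R_{\vf^+}=R_\vf$. The polynomials of the form $\vf^+$ are exactly the
nonzero polynomials outside $\CC[x]^{\an Q}$. So surjectivity follows from
Lemma \ref{lem R} by induction on the degree. It is trivial for $Q=0$.

Now let $Q$ be arbitrary, and let $\vf,\psi\in\CC[x]^{\an Q}$ have the same
image, with $m=\deg\vf-\deg\psi\ge0$. Then $\beta_\psi=q^m\beta_\vf$, which
forces $m=0$ if $Q=0$. Apply the operation $+$ to $\psi$ exactly $m$ times, and
call the result $\psi'$. Then $\vf$ and $\psi'$ have the same degree and the
same leading coefficient, and $R_\vf=R_{\psi'}$. So the series
$\vf/\psi'\in1+x^{-1}\CC[[x^{-1}]]$ is invariant under $x\mapsto q^2x$, and
therefore equals $1$. Thus $\psi'=\vf\in\CC[x]^{\an Q}$, which gives $m=0$ and
$\psi=\vf$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
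\section{Highest weights for $U_q(\Fsl_2^{\an Q}[x])$}\label{sec rank one}

In this section, we find the necessary condition on the highest weight. We take
$n=2$ and drop the index $i$. The parameter $Q\in\CC$ is arbitrary.

\para
Define the linear map $\pi_k:\CC[z_1,\dots,z_k]\to U$ by
$z_1^{t_1}\cdots z_k^{t_k}\mapsto X_{t_1}^-\cdots X_{t_k}^-$, and apply it
coefficientwise to series. The relation (R2) for $X^-$ says that
\begin{equation}\label{quad}
\pi_2\big((z_1-q^{-2}z_2)f\big)=0\quad\text{for all symmetric }f\in\CC[z_1,z_2].
\end{equation}
We have $g(x,z)^{-1}=(q^{-1}x-qz)/(qx-q^{-1}z)$. Put
\[
h(x,z)=\frac{x-z}{qx-q^{-1}z},\qquad
F=X_0^-,\qquad G=X^-(g^{-1}),\qquad H=X^-(h).
\]
Then $G=\Phi(x)F\Phi(x)^{-1}$ by \eqref{conj}, and $F+G=[2]H$ since
$1+g^{-1}=[2]h$.

\begin{lem}\label{lem key}
We have $GF=H^2$, and $\sum_{j=0}^kF^{k-j}G^j=[k+1]H^k$ for all $k\ge0$.
\end{lem}

\begin{proof}
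The first identity follows from \eqref{quad}, by applying $\pi_2$ to
\[
g(x,z_1)^{-1}-h(x,z_1)h(x,z_2)
=(z_1-q^{-2}z_2)\,\frac{(1-q^2)x}{(qx-q^{-1}z_1)(qx-q^{-1}z_2)}.
\]
Hence $F^2=([2]H-G)F=[2]HF-H^2$. Multiplying repeatedly by $F$ on the right and
using $[2][k]-[k-1]=[k+1]$, we get $F^k=[k]H^{k-1}F-[k-1]H^k$ for $k\ge1$.
Denote the sum in the lemma by $T_k$. Then $T_0=1$, and by induction
\[
T_k=F^k+T_{k-1}G=[k]H^{k-1}(F+G)-[k-1]H^k=[k+1]H^k.\qedhere
\]
\end{proof}

\begin{prop}\label{prop nec}
Let $v$ be a highest weight vector of weight $\bu=(\la,(u_t)_{t>0})$ in a finite
dimensional $U_q(\Fsl_2^{\an Q}[x])$-module. Then $\bu=\bu^{\an Q}(\vf)$ for some
$\vf\in\cP^{\an Q}$.
\end{prop}

\begin{proof}
Since $KF^jv=\la q^{-2j}F^jv$, there is $k\ge0$ with $F^kv\ne0=F^{k+1}v$. Put
$\beta=\la q^{-k}$ and $\phi=\phi_\bu$, so that $\Phi(x)v=\phi(x)v$. By
\eqref{comm}, the series $E=\ka\sum_{t\ge0}X_t^+x^{-t}$ satisfies
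\[
[E,F]=(1-Qx)\Phi(x)-K^{-1}+QxK.
\]
We have $Ev=0$, $\Phi(x)F^jv=\phi(x)G^jv$ and $KF^jv=\beta q^{k-2j}F^jv$.
Therefore
\begin{align*}
0=EF^{k+1}v&=\sum_{j=0}^kF^{k-j}[E,F]F^jv\\
&=(1-Qx)\phi(x)\sum_{j=0}^kF^{k-j}G^jv-[k+1](\beta^{-1}-Q\beta x)F^kv.
\end{align*}
Apply Lemma \ref{lem key} and divide by $[k+1]$. The result says that all
coefficients of the series
\begin{equation}\label{elt}
(1-Qx)\phi(x)\prod_{l=1}^kh(x,z_l)-(\beta^{-1}-Q\beta x)
\end{equation}
lie in the subspace $\fa=\{f\in\Lambda\mid\pi_k(f)v=0\}$, where $\Lambda$ is the
ring of symmetric polynomials in $z_1,\dots,z_k$.

We claim that $\fa$ is an ideal of $\Lambda$. By \eqref{conj},
\[
\Phi(x)\pi_k(f)v=\phi(x)\,\pi_k\Big(f\prod_{l=1}^kg(x,z_l)^{-1}\Big)v.
\]
So $\fa$ is stable under multiplication by the coefficients of
\[
q^{2k}\prod_{l=1}^kg(x,z_l)^{-1}
=\exp\Big(\sum_{r>0}\frac{q^{-2r}-q^{2r}}{r}\,(z_1^r+\dots+z_k^r)\,x^{-r}\Big).
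\]
Taking the logarithm shows that the algebra generated by these coefficients
contains all power sums. Hence it is $\Lambda$, and the claim follows.

The ideal $\fa$ is proper, because $\pi_k(1)v=F^kv\ne0$. The ring $\Lambda$ is
the polynomial ring in the elementary symmetric polynomials, and these take any
prescribed values on $\CC^k$. By the Nullstellensatz, the elements of $\fa$ have
a common zero $(\g_1,\dots,\g_k)\in\CC^k$. Evaluating \eqref{elt} there gives
\[
(1-Qx)\phi(x)=(\beta^{-1}-Q\beta x)\prod_{l=1}^k\frac{qx-q^{-1}\g_l}{x-\g_l}.
\]
If $Q=0$, the constant terms give $\beta q^k=\beta^{-1}q^k$, so $\beta=\pm1$.
Thus $\vf=\beta\prod_l(x-\g_l)$ lies in $\cP^{\an Q}$ in all cases, and
Lemma \ref{lem R} completes the proof.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Modules with generic parameters}\label{sec generic}

In this section, $n$ is arbitrary again. We realize the weight
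$(\bu^{\an{Q_i}}(\vf_i))_{i\in I}$ in a finite dimensional module when the roots
of the $\vf_i$ are generic.

\para
Let $r\in I$ and $\g\in\CC^\times$. Give the rectangle
$\{1,\dots,r\}\times\{1,\dots,n-r\}$ the product order. A box $b=(s,t)$ of it has
the \emph{colour} $c(b)=r-s+t\in I$ and the \emph{value} $\xi_b=q^{s+t-2}\g$.
A \emph{diagram} is a downward closed set $Y$ of boxes. A box $b\notin Y$ is
\emph{addable} if $Y\cup\{b\}$ is a diagram, and a box $b\in Y$ is
\emph{removable} if $Y\setminus\{b\}$ is a diagram. Put $\ve_b(Y)=1$ if $b$ is
addable, $\ve_b(Y)=-1$ if $b$ is removable, and $\ve_b(Y)=0$ otherwise.

Let $V(r,\g)$ be the vector space with a basis $\{\ket Y\}$ indexed by the
diagrams. Its dimension is $\binom nr$. Let $e_b^-$ be the operator which adds
$b$, and $e_b^+$ the one which removes $b$; each gives zero when this is
impossible. Define diagonal operators $d_i(x)$ for $i\in I$ by
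\[
d_i(x)\ket Y=\prod_{c(b)=i}
\frac{q^{\ve_b(Y)}x-q^{-\ve_b(Y)}\xi_b}{x-\xi_b}\,\ket Y.
\]

\para\label{par V}
Let $(\vf_i)_{i\in I}\in\prod_i\cP^{\an{Q_i}}$ and $m=\sum_i\deg\vf_i$. Choose
$r_1,\dots,r_m\in I$ and $\Bg=(\g_1,\dots,\g_m)\in\CC^m$ such that
$\vf_i=\beta_i\prod_{p:\,r_p=i}(x-\g_p)$. We call $\Bg$ \emph{generic} if all
$\g_p$ are nonzero and $\g_p/\g_{p'}\notin q^\ZZ$ for $p\ne p'$. For generic
$\Bg$, put
\[
V_\Bg=V(r_1,\g_1)\otimes\dots\otimes V(r_m,\g_m),\qquad
D_i(x)=d_i(x)\otimes\dots\otimes d_i(x).
\]
We regard the $m$ rectangles as disjoint. For a box $b$ of colour $i$ in the
$p$-th rectangle, put
\begin{align*}
E_b^+&=1\otimes\dots\otimes1\otimes e_b^+\otimes
 d_i(\xi_b)\otimes\dots\otimes d_i(\xi_b),\\
E_b^-&=d_i(\xi_b)\otimes\dots\otimes d_i(\xi_b)\otimes e_b^-\otimes
 1\otimes\dots\otimes1,
\end{align*}
with $e_b^\pm$ in the $p$-th place. By genericity, no $d_i(x)$ is evaluated at a
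pole.

\begin{lem}\label{lem E}
Let $b$ and $b'$ be boxes of colours $i$ and $j$.
\begin{enumerate}
\item $D_i(x)E_{b'}^\pm=g_{ij}(x,\xi_{b'})^{\pm1}E_{b'}^\pm D_i(x)$.
\item $(\xi_b-q^{\pm a_{ij}}\xi_{b'})E_b^\pm E_{b'}^\pm
 =(q^{\pm a_{ij}}\xi_b-\xi_{b'})E_{b'}^\pm E_b^\pm$, and
 $[E_b^\pm,E_{b'}^\pm]=0$ if $a_{ij}=0$.
\item $\ka[E_b^+,E_{b'}^-]=\delta_{bb'}\Res_{x=\xi_b}x^{-1}D_i(x)$.
\item $S(E_{b_1}^\pm,E_{b_2}^\pm;E_{b'}^\pm)=0$ if $c(b_1)=c(b_2)=i$ and
 $a_{ij}=-1$.
\end{enumerate}
\end{lem}

The verification is given in Appendix \ref{app}.

\begin{prop}\label{prop generic}
Let $\Bg$ be generic, and put $\ell_i(x)=\beta_i^{-1}-Q_i\beta_ix$. The formulas
\[
X_{i,t}^+=\sum_{c(b)=i}\ell_i(\xi_b)\xi_b^tE_b^+,\qquad
X_{i,t}^-=\sum_{c(b)=i}\xi_b^tE_b^-,\qquad
\Phi_i(x)=\frac{\ell_i(x)}{1-Q_ix}D_i(x),
\]
together with $J_{i,0}=\ka^{-1}(1-K_i^{-2})$, make $V_\Bg$ a $U$-module. The
vector $v_0=\ket\emptyset\otimes\dots\otimes\ket\emptyset$ is a highest weight
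vector of weight $(\bu^{\an{Q_i}}(\vf_i))_{i\in I}$.
\end{prop}

\begin{proof}
The function $\ell_i(x)/(1-Q_ix)$ takes the value $\beta_i^{-1}$ at $0$ and the
value $\beta_i$ at $\infty$ (recall that $\beta_i=\pm1$ if $Q_i=0$). Also
$D_i(0)=D_i(\infty)^{-1}$. So $K_i=\Phi_i(\infty)$ is invertible and
$\Phi_i(0)=K_i^{-1}$. The relation (R1) holds since the operators in it are
diagonal. The relations \eqref{conj}, (R2) and (R5) are linear combinations of
the identities (i), (ii) and (iv) of Lemma \ref{lem E}.

By Lemma \ref{lem series}, it remains to check \eqref{comm}. For $i\ne j$ it
follows from Lemma \ref{lem E} (iii). For $i=j$, its right-hand side is the sum
of the finite residues of
\[
x^{s+t-1}\big(\ell_i(x)D_i(x)-(1-Q_ix)K_i^{-1}\big).
\]
This function is regular at $0$, because $\Phi_i(0)=K_i^{-1}$. Its finite poles
are simple and lie among the pairwise distinct numbers $\xi_b$ with $c(b)=i$. By
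Lemma \ref{lem E} (iii), the sum of the residues is
\[
\ka\sum_{c(b)=i}\ell_i(\xi_b)\xi_b^{s+t}[E_b^+,E_b^-]=\ka[X_{i,t}^+,X_{i,s}^-].
\]

Finally, the empty diagram in the $p$-th rectangle has no removable box. Its
only addable box is $(1,1)$, of colour $r_p$ and value $\g_p$. Hence
$X_{i,t}^+v_0=0$ and $(1-Q_ix)\Phi_i(x)v_0=R_{\vf_i}(x)v_0$, and
Lemma \ref{lem R} with $Q=Q_i$ identifies the weight.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The classification for $U_q(\Fsl_n^{\an{\bQ}}[x])$}\label{sec main}

In this section, we remove the genericity assumption and deduce the theorem.

\begin{prop}\label{prop suff}
For every $(\vf_i)_{i\in I}\in\prod_i\cP^{\an{Q_i}}$, the module
$L((\bu^{\an{Q_i}}(\vf_i))_{i\in I})$ exists and has dimension at most
$N=\prod_i\binom ni^{\deg\vf_i}$.
\end{prop}

\begin{proof}
In the notation of \ref{par V}, fix the $\beta_i$ and the $r_p$, and let $\Bg$
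vary in $\CC^m$. In the corresponding weight $\bu(\Bg)$, the entries $\la_i$ are
constant and the entries $u_{i,t}(\Bg)$ are polynomials in $\Bg$. The generic
points form the complement of countably many hyperplanes, so they are Zariski
dense.

For generic $\Bg$ and $a\in U$, let $\chi_\Bg(a)$ be the coefficient of the basis
vector $v_0$ in $av_0\in V_\Bg$. The functional $\chi_\Bg$ vanishes on
$\sum X_{i,t}^-U+\sum UX_{i,t}^+$. By \eqref{tri}, each $a$ is congruent modulo
this subspace to an element of $U^0$. Thus $\chi_\Bg(a)$ is given by a polynomial
in $\Bg$, which is unique by density. We use these polynomials to define a
linear functional $\chi_\Bg$ on $U$ for every $\Bg\in\CC^m$. The identities
\begin{gather*}
\chi_\Bg(1)=1,\qquad\chi_\Bg(aX_{i,t}^+)=0,\qquad\chi_\Bg(aK_i)=\la_i\chi_\Bg(a),\\
\chi_\Bg(aJ_{i,t})=u_{i,t}(\Bg)\chi_\Bg(a)\ \ (t>0),\qquad
\det\big(\chi_\Bg(a_ky_l)\big)_{0\le k,l\le N}=0,
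\end{gather*}
where $a,a_k,y_l\in U$, hold for generic $\Bg$; the last one holds because
$\dim V_\Bg=N$. By density they hold for all $\Bg$.

Now let $\Bg$ be arbitrary, and let $M$ be the quotient of $U$ by the left ideal
$\{y\in U\mid\chi_\Bg(Uy)=0\}$. By the first four identities, the class of $1$ is
a highest weight vector of weight $\bu(\Bg)$. By the last one, the bilinear form
$(a,y)\mapsto\chi_\Bg(ay)$ has rank at most $N$, that is, $\dim M\le N$. The
module $L(\bu(\Bg))$ is a quotient of $M$.
\end{proof}

\begin{thm}\label{thm main}
The map $(\vf_i)_{i\in I}\mapsto L((\bu^{\an{Q_i}}(\vf_i))_{i\in I})$ is a
bijection from $\prod_{i\in I}\CC[x]^{\an{Q_i}}$ onto the set of isomorphism
classes of finite dimensional simple $U_q(\Fsl_n^{\an{\bQ}}[x])$-modules.
\end{thm}

\begin{proof}
The map is well defined by Proposition \ref{prop suff}, and injective by
Lemmas \ref{lem hw} and \ref{lem index}. By Lemma \ref{lem hw}, a finite
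dimensional simple module has the form $L((\bu_i)_{i\in I})$. For each $i$, the
generators with index $i$ satisfy the relations of $U_q(\Fsl_2^{\an{Q_i}}[x])$.
So Proposition \ref{prop nec} and Lemma \ref{lem index} give
$\bu_i=\bu^{\an{Q_i}}(\vf_i)$ for some $\vf_i\in\CC[x]^{\an{Q_i}}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{A proof of Lemma \ref{lem E}}\label{app}

Let $b$ lie in the $p$-th rectangle and $b'$ in the $p'$-th. Note that $e_b^+$
is the transpose of $e_b^-$.

\para\emph{Proof of} (i).
It suffices to show, on a single rectangle, that
\begin{equation}\label{de}
d_i(x)e_{b'}^\pm=g_{ij}(x,\xi_{b'})^{\pm1}e_{b'}^\pm d_i(x).
\end{equation}
By transposition we may take the sign $-$. Add $b'=(s,t)$ to a diagram $Y$, and
write $\xi=\xi_{b'}$. This changes $\ve$ only at $b'$ and at its horizontal and
vertical neighbours, which have colours $j\pm1$. So \eqref{de} holds if
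$a_{ij}=0$. If $i=j$, the eigenvalue of $d_i(x)$ is multiplied by
$(q^{-1}x-q\xi)/(qx-q^{-1}\xi)=g_{jj}(x,\xi)^{-1}$.

Let $i=j+1$, so that $b'\ne(1,n-r_{p'})$. The possible neighbours of colour $i$
are $(s,t+1)$, of value $q\xi$, and $(s-1,t)$, of value $q^{-1}\xi$. Exactly one
of them changes. If $s=1$ or $(s-1,t+1)\in Y$, then $(s,t+1)$ becomes addable.
Otherwise $(s-1,t)$ ceases to be removable. In both cases the eigenvalue is
multiplied by $(qx-\xi)/(x-q\xi)=g_{ij}(x,\xi)^{-1}$. For $i=j-1$, exchange rows
and columns.

\para\emph{Proof of} (ii).
The assertion is symmetric in $b$ and $b'$. If $p\ne p'$, we may therefore assume
$p<p'$ for the sign $+$, and $p>p'$ for the sign $-$. The tensor factors of
$E_b^\pm$ and $E_{b'}^\pm$ then commute except in the $p'$-th place, and
\eqref{de} gives
\begin{equation}\label{EE}
E_b^\pm E_{b'}^\pm=g_{ij}(\xi_b,\xi_{b'})^{\pm1}E_{b'}^\pm E_b^\pm
\qquad(p\ne p').
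\end{equation}
The scalar is finite and nonzero by genericity, and \eqref{EE} is the assertion.

If $p=p'$, it suffices to treat $e_b^\pm$ and $e_{b'}^\pm$, and by transposition
we may take the sign $-$. For $b=b'$ both products vanish. If $b$ and $b'$ are
incomparable, then $a_{ij}=0$ and the two operators commute. Otherwise assume
$b'<b$. Then $e_{b'}^-e_b^-=0$, and also $e_b^-e_{b'}^-=0$ unless $b$ covers
$b'$. In that case $a_{ij}=-1$ and $\xi_b=q\xi_{b'}$, so the coefficient of
$e_b^-e_{b'}^-$ is zero.

\para\emph{Proof of} (iii).
If $p>p'$, then $E_b^+$ and $E_{b'}^-$ act in disjoint sets of places. If $p<p'$,
then \eqref{de} in the places $p$ and $p'$ gives
\[
E_{b'}^-E_b^+=g_{ij}(\xi_{b'},\xi_b)\,g_{ij}(\xi_b,\xi_{b'})\,E_b^+E_{b'}^-
=E_b^+E_{b'}^-.
\]
Let $p=p'$ and $b\ne b'$, and put $Y'=(Y\cup\{b'\})\setminus\{b\}$. Unions and
intersections of diagrams are diagrams. Hence both $e_b^+e_{b'}^-$ and
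$e_{b'}^-e_b^+$ send $\ket Y$ to $\ket{Y'}$ if $b\in Y$, $b'\notin Y$ and $Y'$ is
a diagram. Otherwise both send it to zero.

Finally let $b=b'$. If a box $(s,t)$ is addable or removable, then
$(s+1,t)\notin Y$, so no box $(s+l,t+l)$ with $l>0$ is addable or removable.
Thus at most one factor in the definition of $d_i(x)\ket Y$ differs from $1$, and
\[
\Res_{x=\xi_b}x^{-1}d_i(x)\ket Y=\ka\,\ve_b(Y)\ket Y=\ka[e_b^+,e_b^-]\ket Y.
\]
In every place other than the $p$-th, both sides of (iii) act by $d_i(\xi_b)$.

\para\emph{Proof of} (iv).
Suppose that $b_1$ and $b_2$ lie in the same rectangle. Then all six monomials
vanish. This is clear if $b_1=b_2$. If, say, $b_1=(s,t)<b_2$, then both
$(s+1,t)$ and $(s,t+1)$ would have to be added (or removed) between $b_1$ and
$b_2$, and only one further operator is available.

Otherwise we may assume, by symmetry, that the rectangle of $b_2$ contains
neither $b_1$ nor $b'$. Write $E_1,E_2,E'$ for the three operators and
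$y_1,y_2,z$ for the three values, and put $\tau=q^{\pm1}$. By \eqref{EE}, we have
$E_2E_1=\sigma E_1E_2$ and $E_2E'=\rho E'E_2$, where
\[
\sigma=\frac{\tau^2y_2-y_1}{y_2-\tau^2y_1},\qquad
1+\sigma=\frac{[2]\tau(y_2-y_1)}{y_2-\tau^2y_1},\qquad
\rho=\frac{y_2-\tau z}{\tau y_2-z}.
\]
Moving $E_2$ to the right, we obtain
\begin{align*}
&S(E_1,E_2;E')\\
&=\Big(\big(\rho(1+\sigma)-[2]\big)E_1E'
 +\big(1+\sigma-[2]\sigma\rho\big)E'E_1\Big)E_2\\
&=\frac{[2](\tau^2-1)y_2}{(y_2-\tau^2y_1)(\tau y_2-z)}
 \Big((\tau y_1-z)E_1E'-(y_1-\tau z)E'E_1\Big)E_2.
\end{align*}
The last bracket vanishes by (ii). \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{FJMM}

\bibitem[B]{B} J.~Beck,
\emph{Braid group action and quantum affine algebras},
Comm. Math. Phys. \textbf{165} (1994), 555--568.

\bibitem[CP]{CP} V.~Chari and A.~Pressley,
\emph{Quantum affine algebras},
Comm. Math. Phys. \textbf{142} (1991), 261--283.

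\bibitem[FJMM]{FJMM} B.~Feigin, M.~Jimbo, T.~Miwa and E.~Mukhin,
\emph{Representations of quantum toroidal $\mathfrak{gl}_n$},
arXiv:1204.5378.

\bibitem[FT]{FT} M.~Finkelberg and A.~Tsymbaliuk,
\emph{Multiplicative slices, relativistic Toda and shifted quantum affine
algebras}, Progr. Math. \textbf{330} (2019), 133--304.

\bibitem[FH]{FH} E.~Frenkel and D.~Hernandez,
\emph{Baxter's relations and spectra of quantum integrable models},
arXiv:1308.3444.

\bibitem[GI]{GI} M.~Gradov and A.~Ilin,
\emph{Finite-dimensional irreducible representations of Yangians},
arXiv:2610.39589.

\bibitem[H]{H} D.~Hernandez,
\emph{Representations of shifted quantum affine algebras},
arXiv:2010.06996.

\bibitem[J]{J} M.~Jimbo,
\emph{A $q$-analogue of $U(\mathfrak{gl}(N+1))$, Hecke algebra, and the
Yang--Baxter equation}, Lett. Math. Phys. \textbf{11} (1986), 247--252.

\bibitem[KW20]{KW20} R.~Kodera and K.~Wada,
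\emph{Finite dimensional simple modules of $(q,\mathbf Q)$-current algebras},
arXiv:2004.11069.

\bibitem[KW26]{KW26} R.~Kodera and K.~Wada,
\emph{Some finite dimensional representations of shifted quantum affine algebras
of type $A$}, arXiv:2609.11337.

\bibitem[MY]{MY} E.~Mukhin and C.~A.~S.~Young,
\emph{Affinization of category $\mathcal O$ for quantum groups},
Trans. Amer. Math. Soc. \textbf{366} (2014), 4815--4847.

\bibitem[N]{N} A.~Negu\c{t},
\emph{Category $\mathcal O$ for quantum loop algebras},
arXiv:2501.00724.

\bibitem[T]{T} A.~Tsymbaliuk,
\emph{PBWD bases and shuffle algebra realizations for $U_v(L\mathfrak{sl}_n)$,
$U_{v_1,v_2}(L\mathfrak{sl}_n)$, $U_v(L\mathfrak{sl}(m|n))$ and their integral
forms}, Selecta Math. (N.S.) \textbf{27} (2021).

\bibitem[W]{W} K.~Wada,
\emph{New realization of cyclotomic $q$-Schur algebras},
Publ. Res. Inst. Math. Sci. \textbf{52} (2016), 497--555.

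\end{thebibliography}
\end{document}
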